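\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{SCT}[lemma]{Sandwich Classification Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\+}{\mathbin{\dot{+}}}
\newcommand{\minus}{\mathbin{\dot{-}}}
\newcommand{\hp}{\leftharpoonup}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\Lp}{\mathfrak{L}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GE}{\operatorname{GE}}
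\newcommand{\E}{\operatorname{E}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\EU}{\operatorname{EU}}
\newcommand{\CU}{\operatorname{CU}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Center}{\operatorname{Center}}

\title[Odd unitary groups over PI rings and Noetherian algebras]{The E-normal structure of Petrov's odd unitary groups over PI rings and Noetherian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G35, 20H25, 16R20, 16P40}
\keywords{odd unitary groups, E-normal subgroups, sandwich classification, PI rings, Noetherian rings}

\begin{document}

\begin{abstract}
We prove the sandwich classification of E-normal subgroups and the standard commutator formula for Petrov's odd unitary groups of Witt index $\geq 3$ over a large class of noncommutative rings. It contains all PI rings, all quasi-finite rings, all semilocal rings and all Noetherian algebras over infinite fields. The module, the form and the odd form parameter are arbitrary, and $2$ need not be invertible. The classification does not extend to all rings, nor to Witt index $2$.
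\end{abstract}

\maketitle

\section{Introduction}
A subgroup of a classical group is called {\it E-normal} if the elementary subgroup normalizes it. In 1964, H. Bass \cite{bass} proved under a stable rank condition that a subgroup $H$ of $\GL_n(R)$, $n\geq 3$, satisfies
\begin{equation}\label{eqgl}
H\text{ is E-normal}~\Leftrightarrow~\exists\text{ ideal }I:~\E_n(R,I)\subseteq H\subseteq \C_n(R,I).
\end{equation}
In 1972 and 1973, J. S. Wilson \cite{wilson} and I. Z. Golubchik \cite{gol73} removed the rank condition for commutative rings. In 1981, L. N. Vaserstein \cite{vaserstein} did so for rings that are module finite over their center.

Some hypothesis on $R$ is needed, as V. N. Gerasimov \cite{gerasimov} showed in 1987. But \eqref{eqgl} is known far beyond the module finite case, see V. M. Petechuk's survey \cite{petechuk}. In 1995, Golubchik \cite{gol95} proved it for weakly Noetherian algebras over an infinite field. Over rings with a polynomial identity (PI rings), Golubchik and A. V. Mikhalev \cite{golmik} studied the normality of the elementary subgroup of a unitary group, and Golubchik \cite{gol97} studied the E-normal subgroups of groups of Lie type.

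For unitary groups the ideal $I$ has to be replaced by a form ideal, a notion introduced by A. Bak \cite{bak69} in 1969. In 2005, V. A. Petrov \cite{petrov} defined the odd unitary groups, which include Bak's groups and all classical Chevalley groups. For these the expected result reads
\begin{equation}\label{eqsct}
H\text{ is E-normal}~\Leftrightarrow~\exists\text{ odd form ideal }\I:~\EU(\I)\subseteq H\subseteq \CU(\I).
\end{equation}
R. Preusser \cite{preusser17} proved \eqref{eqsct} for Bak's groups $\U_{2n}(R,\Lambda)$, $n\geq 3$, over quasi-finite rings, i.e. direct limits of rings that are module finite over their center. Bak and Preusser \cite{bakpreusser} proved it for the groups $\U_{2n+1}(R,\Delta)$, $n\geq 3$, over quasi-finite and semilocal rings. W. Yu, Y. Li and H. Liu \cite{yuliliu} considered odd unitary groups under a stable rank condition. In 2018, Preusser \cite{preusser} proved \eqref{eqsct} for all of Petrov's groups of Witt index $\geq 3$ over commutative rings. In 2019, E. Voronetsky \cite{voronetsky} classified the subgroups of the general linear group that are normalized by an elementary odd unitary group. He assumes a nondegenerate form on a finitely generated projective module with quasi-finite endomorphism ring, at least four hyperbolic summands, and a bound on the size of their complement. In 2026, L. Danilevich \cite{danilevich} treated semiregular orthogonal groups of odd rank $\geq 7$ and Witt index $\geq 2$ over commutative rings.

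The main result of this paper is the following. Let $R$ be a ring with pseudoinvolution such that $R/\Jac(R)$ is a directed union of subrings of the following types:
\begin{enumerate}[(a)]
\item PI rings,
\item semisimple Artinian rings,
\item Noetherian rings whose center has infinite image in every simple quotient.
\end{enumerate}
Then \eqref{eqsct} holds for every odd quadratic space of Witt index $\geq 3$ over $R$. Moreover, the elementary subgroup is normal and the standard commutator formula holds (Theorem \ref{thmsct}).

The hypothesis is satisfied if every finitely generated subring of $R$ is PI, and in particular if $R$ is quasi-finite. So the theorem contains the classifications of \cite{preusser17,bakpreusser,preusser}. Type (c) includes all Noetherian algebras over infinite fields, for example Weyl algebras, enveloping algebras of finite-dimensional Lie algebras and group algebras of polycyclic groups over such fields. To our knowledge, \eqref{eqsct} was not known for PI rings or for Noetherian algebras even in the case of Bak's groups with an arbitrary form parameter. Examples \ref{exring} and \ref{exindex} show that the hypotheses on the ring and on the Witt index cannot be dropped. We do not know whether the condition on the center in (c) is needed.

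The proof replaces localization by a local-global principle for ideals $J$ such that $1+J$ is an Ore set. It builds on several known ideas. Decomposing a transvection along linear relations between coordinates goes back to A. A. Suslin \cite{suslin}. Our large subgroups express the continuity of conjugation used in localization arguments such as \cite{bak91}. Relativization by doubles is due to M. R. Stein \cite{stein}. The use of Ore conditions, and of a scalar parameter in the Noetherian case, comes from the work of Golubchik and Mikhalev. Deducing normality from a weak form of it together with extraction of transvections is the strategy of \cite{petechuk} for $\GL_n$. Extraction by means of elements that fix a column is the method of \cite{preusser}.

The paper is organized as follows. Section 2 fixes notation. Section 3 recalls Petrov's groups and introduces three properties (N), (W) and (X) of a ring. Section 4 deals with the normality properties (N) and (W), and Section 5 with the extraction property (X). In Section 6 we prove the main result and give the two examples.

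\section{Notation}
In a group we write ${}^ab=aba^{-1}$ and $[a,b]=aba^{-1}b^{-1}$. We use the identity
\begin{equation}\label{eqgroup}
{}^{b^{-1}}[a,bc]=[b^{-1},a][a,c]
\end{equation}
and the following case of the three subgroups lemma: if $X$ and $E$ are subgroups, $E$ is perfect and $[[X,E],E]=1$, then $[X,E]=1$.

Rings are associative with $1\neq 0$, ideals are two-sided, and $\Jac(R)$ is the Jacobson radical. A {\it PI ring} is a ring satisfying a monic polynomial identity with integer coefficients. By Kaplansky's theorem, its primitive quotients are central simple algebras of bounded degree. For this and for Goldie's theorem see \cite{mcr}.

Throughout, $R$ is a ring with a {\it pseudoinvolution}, i.e. an additive map $x\mapsto\bar x$ such that $\mu:=\bar 1$ is a unit, $\overline{xy}=\bar y\mu^{-1}\bar x$ and $\bar{\bar x}=x$. Set $x^*:=\bar x\mu^{-1}$. Then $*$ is an anti-automorphism of $R$ and
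\[\bar x=x^*\mu,\qquad x^{**}=\mu x\mu^{-1},\qquad \mu^*=\mu^{-1}.\]
An ideal $I$ is {\it invariant} if $\bar I=I$, or equivalently $I^*=I$. Subrings are assumed to contain $\mu^{\pm1}$ and to be stable under the pseudoinvolution. Every finite subset of $R$ lies in a finitely generated subring of this kind. The {\it quotients} of $R$ are the rings $R/I$ with $I$ proper and invariant. The {\it doubles} of $R$ are the rings
\[R\times_IR:=\{(r,r')\in R\times R\mid r-r'\in I\}\]
with $I$ invariant. Note that $R$ is both a quotient and a double of itself.

\section{Petrov's odd unitary groups}
The definitions in Subsections 3.1--3.3 are those of \cite{petrov}, with the corrections made in \cite{preusser}.

\subsection{Odd unitary groups and principal congruence subgroups}
Let $V$ be a right $R$-module and $B:V\times V\to R$ a biadditive map such that $B(vx,wy)=x^*B(v,w)y$ and $B(v,w)=-\overline{B(w,v)}$. The {\it Heisenberg group} is $\h=V\times R$ with
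\[(v,x)\+(w,y)=(v+w,x+y+B(v,w)).\]
Each $r\in R$ acts on $\h$ by the endomorphism $(v,x)\hp r=(vr,r^*xr)$. The commutator of $(v,x)$ and $(w,y)$ is $(0,B(v,w)+\overline{B(v,w)})$.

\begin{definition}
An {\it odd form parameter} is a subgroup $\Lp\subseteq\h$ that is stable under $\hp$, contains all $(0,x+\bar x)$, and whose elements $(v,x)$ satisfy $x-\bar x=B(v,v)$. The triple $\V=(V,B,\Lp)$ is an {\it odd quadratic space}. An automorphism $\sigma$ of $V$ preserving $B$ acts on $\h$ by $\sigma(v,x)=(\sigma v,x)$. The {\it odd unitary group} $\U=\U(\V)$ consists of those $\sigma$ for which $\sigma\xi\equiv\xi\bmod\Lp$ for all $\xi\in\h$.
\end{definition}

For $\xi=(v,x)\in\Lp$ and $r,s\in R$ we have
\begin{equation}\label{eqdist}
\xi\hp(r+s)=(\xi\hp r)\+(\xi\hp s)\+(0,z+\bar z),\qquad z=s^*xr.
\end{equation}
We write $v\perp w$, and also $(v,x)\perp w$, if $B(v,w)=0$. A vector $v$ is {\it isotropic} if $(v,0)\in\Lp$. The projection $V^{ev}$ of $\Lp$ to $V$ is the {\it even part} of $V$. We call $\V$ {\it even} if $V=V^{ev}$. In that case $\U$ is the group of automorphisms preserving $B$ and $\Lp$. We call $\V$ {\it nondegenerate} if $B(v,V)=0$ implies $v=0$.

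\begin{definition}
Let $I$ be an invariant ideal. Let $\M_{\min}$ be the subgroup generated by $\Lp\hp I$ and the elements $(0,x+\bar x)$, $x\in I$, and let
\[\M_{\max}=\{(v,x)\in\Lp\mid x\in I,~B(v,V^{ev})\subseteq I\}.\]
An {\it odd form ideal} is a pair $\I=(I,\M)$, where $\M$ is a $\hp$-stable subgroup between $\M_{\min}$ and $\M_{\max}$. Its {\it principal congruence subgroup} is
\[\U(\I)=\{\sigma\in\U\mid\sigma\xi\equiv\xi\bmod\M\text{ for all }\xi\in\Lp\}.\]
We abbreviate $\U(I):=\U(I,\M_{\max})$ and $\U_{\min}(I):=\U(I,\M_{\min})$.
\end{definition}

The group $\M_{\max}/\M_{\min}$ is central in $\Lp/\M_{\min}$, so $\M$ is normal in $\Lp$. For $\sigma\in\U$ we have ${}^\sigma\U(I,\M)=\U(I,\sigma\M)$. Hence $\U(I)$ and $\U_{\min}(I)$ are normal in $\U$.

\subsection{Eichler-Siegel-Dickson transvections}
Let $u$ be isotropic and $\xi=(v,x)\in\Lp$ with $\xi\perp u$. The {\it ESD transvection} $T_u(\xi)\in\U$ is given by
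\[T_u(\xi)w=w+u\mu^{-1}\bigl(B(v,w)+xB(u,w)\bigr)+vB(u,w).\]
If $v$ is isotropic too, we write $T(u,v):=T_u(v,0)$.

\begin{lemma}\label{lemesd}
The following relations hold whenever their terms are defined.
\begin{enumerate}[{\rm(T1)}]
\item $T_u(\xi)T_u(\eta)=T_u(\xi\+\eta)$, $~T_{ur}(\xi)=T_u(\xi\hp r^*)$, and ${}^\sigma T_u(\xi)=T_{\sigma u}(\sigma\xi)$ for $\sigma\in\U$.
\item $T(u,vr)=T(v,u\mu^{-1}r^*)$ and $T(u,ur)=T_u(0,\mu r+\overline{\mu r})$.
\item $T_{u+u'}(\xi)=T_u(\xi)T_{u'}(\xi)T(u,u'\mu^{-1}x)$, where $\xi=(v,x)$.
\item $[T(q,v),T(u,p)]=T(u,vB(q,p))$ if $u,v,p,q$ are isotropic and pairwise orthogonal, except possibly for the pair $p,q$.
\item If $\eta=(v,y)$, $\xi=(w,x)$, $\alpha=B(u,w)$ and $\beta=B(v,w)$, then
\[T_u(\eta)\xi=\xi\+(u\mu^{-1}(\beta+y\alpha),0)\+(\eta\hp\alpha)\+(0,\alpha^*\beta+\overline{\alpha^*\beta}).\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (T1) and (T2) evaluate both sides at a vector $w$. For (T3), the relation $x-B(v,v)=\bar x$ gives
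\[T_{u+u'}(\xi)w-T_u(\xi)T_{u'}(\xi)w=u'\mu^{-1}xB(u,w)+u\mu^{-1}\bar xB(u',w),\]
which is $T(u,u'\mu^{-1}x)w-w$. In (T4), $T(q,v)$ fixes $u$ and maps $p$ to $p+vB(q,p)$, so (T1) applies. For (T5) add up the right hand side, using $B(w,u)=-\alpha^*\mu$, $B(w,v)=-\beta^*\mu$ and $\overline{\alpha^*\beta}=\beta^*\mu\alpha$.
\end{proof}

\subsection{The elementary subgroup and relative elementary subgroups}
Let $\Theta=\{\pm1,\pm2,\pm3\}$. A {\it frame} is a family $e=(e_i)_{i\in\Theta}$ of isotropic vectors such that $B(e_i,e_{-i})=1$ for $i>0$ and $e_i\perp e_j$ for $j\neq-i$. Then $B(e_{-i},e_i)=-\mu$ for $i>0$. The {\it Witt index} of $\V$ is $\geq 3$ iff a frame exists. From now on we fix a frame $e$.

We have $V=\bigoplus_i e_iR\oplus V_0$, where $V_0$ is the orthogonal complement of the $e_i$. We write $v=\sum_i e_iv_i+v_0$ accordingly and set $\Lp_0=\Lp\cap(V_0\times R)$. Each $(v,x)\in\Lp$ is a sum of the elements $(e_iv_i,0)$ and an element of $\Lp_0$. The map $(I,\M)\mapsto(I,\M_0)$, where $\M_0=\M\cap\Lp_0$, is a bijection between the odd form ideals of $\V$ and those of $\V_0=(V_0,B,\Lp_0)$. The group $\M$ is generated by $\M_0$ and the elements $(e_ix,0)$, $x\in I$; see \cite[Section 4.3]{preusser}.

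\begin{definition}
The {\it elementary subgroup} $E=E(e)$ is generated by the {\it short root transvections} $T(e_i,e_jx)$, where $i\neq\pm j$ and $x\in R$, and the {\it extra short root transvections} $T_{e_i}(\xi)$, where $\xi\in\Lp_0$. For an odd form ideal $\I=(I,\M)$, let $\EU(\I)$ be the normal closure in $E$ of the generators with $x\in I$, respectively $\xi\in\M_0$. The {\it full congruence subgroup} $\CU(\I)$ consists of all $\sigma\in\U$ that normalize $\U(\I)$ and satisfy $[\sigma,E]\subseteq\U(\I)$.
\end{definition}

In the notation of \cite{preusser} these groups are $\EU_6(\V_0)$, $\EU_6(\V_0,\I_0)$ and $\CU_6(\V_0,\I_0)$. By (T1) and (T2), $E$ contains the groups
\[A_i:=\{T_{e_i}(\xi)\mid\xi\in\Lp,~\xi\perp e_i\}.\]
Permuting the three hyperbolic pairs, or replacing $(e_i,e_{-i})$ by $(e_{-i},-e_i\mu^{-1})$ for some $i>0$, gives a frame with the same group $E$. This is what we mean when we argue {\it by symmetry}.

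For $i\neq\pm j$ set $S_{ij}(s):=T(e_{-i},e_jsB(e_{-i},e_i)^{-1})$. This element maps $e_i$ to $e_i+e_js$, and it fixes $V_0$ and all $e_k$ with $k\neq i,-j$. By (T1) and (T3),
\begin{equation}\label{eqextra}
[S_{ij}(s),T_{e_i}(\xi)]=T_{e_j}(\xi\hp s^*)\,T(e_j,e_i\mu^{-1}xs^*)\qquad\text{for }\xi=(v,x)\in\Lp_0.
\end{equation}

\begin{lemma}\label{lemgen}
\begin{enumerate}[{\rm(i)}]
\item If $z$ is isotropic and $B(e_i,z)=B(e_i,e_{-i})$, then $z\in A_ie_{-i}$.
\item Let $w$ be isotropic and orthogonal to $e_k$ and $e_{-k}$. Then the group $\{\xi\in\Lp\mid\xi\perp w\}$ is generated by the elements $(\epsilon e_{\pm k}r,0)$, where $r\in R$, $\epsilon\in E$ and $\epsilon w=w$.
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry let $i=k=1$. For $v\perp e_{\pm1}$ and $y\in R$ we have
\begin{equation}\label{eqiso}
(e_{-1}+e_1\mu^{-1}y+v,0)=(e_{-1},0)\+(e_1\mu^{-1}y,0)\+(v,y).
\end{equation}
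If $(v,y)\in\Lp$, the vector on the left is $T_{e_1}(v,y)e_{-1}$. In (i) we can write $z=e_{-1}+e_1\mu^{-1}y+v$, and \eqref{eqiso} shows that $(v,y)\in\Lp$. In (ii) we subtract elements $(e_{\pm1}r,0)$ to arrange that $\xi=(v,y)\perp e_{\pm1}$. Then $\epsilon=T_{e_1}(\xi)$ fixes $w$, and \eqref{eqiso} expresses $\xi$ through the stated generators.
\end{proof}

\subsection{The level}
\begin{lemma}\label{lemlevel}
Let $H\subseteq\U$ be E-normal. The sets
\[I=\{x\in R\mid T(e_i,e_jx)\in H\},\qquad\M_0=\{\xi\in\Lp_0\mid T_{e_i}(\xi)\in H\}\]
do not depend on $i\neq\pm j$, and they define an odd form ideal $\I$.
\end{lemma}
\begin{proof}
Denote the first set by $I_{ij}$. It is an additive group, and (T4) gives $RI_{ij}\subseteq I_{ik}$ for $k\neq\pm i,\pm j$. Hence $I_{ij}=I_i$ is a left ideal independent of $j$. By (T2), $I_j=\mu^{-1}I_i^*$ whenever $j\neq\pm i$. As there are three hyperbolic pairs, all $I_i$ coincide. So $I=I^*$, and $I$ is an invariant ideal.

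Suppose that $T_{e_i}(\xi)\in H$, where $\xi=(v,x)\in\Lp_0$. By \eqref{eqextra}, $T_{e_j}(\xi)T(e_j,e_i\mu^{-1}x)\in H$. Let $k\neq\pm i,\pm j$. The commutator of $S_{ik}(1)$ with this element is $T(e_j,e_k\mu^{-1}x)$, so $x\in I$. Now \eqref{eqextra} gives $T_{e_j}(\xi\hp r)\in H$ for all $r$. Hence $\M_0$ is a $\hp$-stable group independent of $i$. For $\eta=(w,y)\in\Lp_0$ we have
\[[T_{e_j}(\eta),T_{e_i}(\xi)]=T(e_i,e_j\mu^{-1}B(w,v)),\]
so $B(w,v)\in I$. Next, \eqref{eqextra} with $s\in I$ shows that $\Lp_0\hp I\subseteq\M_0$. Finally, $[T(e_1,e_2),T(e_1,e_{-2}x)]=T_{e_1}(0,x+\bar x)$ lies in $H$ for $x\in I$.
\end{proof}

We call $\I$ the {\it level} of $H$. It is the largest odd form ideal with $\EU(\I)\subseteq H$.

\begin{lemma}\label{lembasic}
Let $\I=(I,\M)$ be an odd form ideal.
\begin{enumerate}[{\rm(i)}]
\item $E$ acts trivially on $\M_{\max}/\M_{\min}$.
\item If $\eta\in\M_{\max}$, $\eta\perp e_i$ and $\xi=(w,x)\in\Lp$, then $T_{e_i}(\eta)\xi\equiv\xi\+(\eta\hp B(e_i,w))\bmod\M_{\min}$.
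\item $\U(\I)$ is E-normal of level $\I$.
\item $[\EU(\I),E]=\EU(\I)$. The group $E$ is perfect and is generated by the $E$-conjugates of $T(e_1,e_2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertions (i) and (ii) follow from (T5). They imply that $E$ normalizes $\U(\I)$ and that $\EU(\I)\subseteq\U(\I)$. Conversely, suppose that $T_{e_1}(\eta)\in\U(\I)$, where $\eta=(v,y)\perp e_{\pm1}$. By \eqref{eqiso}, $(e_1\mu^{-1}y,0)\+\eta\in\M$. Pairing with $e_{-1}$ gives $y\in I$, and so $\eta\in\M$. This proves (iii). The formula in (iv) follows from (T4) and \eqref{eqextra}. The normal closure of $T(e_1,e_2)$ in $E$ has level $(R,\Lp)$, so it equals $E$.
\end{proof}

Let $\widehat E$ be the group generated by the $E(f)$ for all frames $f$. It is normal in $\U$, since ${}^\sigma E(f)=E(\sigma f)$. By Lemma \ref{lembasic}(iv), it is generated by the elements $T(f_1,f_2x)$, where $f$ is a frame and $x\in R$.

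\subsection{Change of rings}
From here until Theorem \ref{thmadm}, a {\it space} is an even odd quadratic space with a frame.

\begin{definition}
We consider the following properties of $R$.
\begin{itemize}
\item[(N)] In every space over $R$ we have $\widehat E=E$.
\item[(W)] In every space over $R$, the group $\widehat E$ normalizes $E$.
\item[(X)] In every nondegenerate space over $R$, each E-normal subgroup that contains no nontrivial short root transvection centralizes $E$.
\end{itemize}
\end{definition}

We need three constructions for a space $\V$.

\smallskip\noindent{\it Quotients.} Let $I$ be a proper invariant ideal and $N_I=\{v\in V\mid B(v,V)\subseteq I\}$. With the induced form and the image of $\Lp$, the module $V/N_I$ is a nondegenerate space $\V/I$ over $R/I$. The natural homomorphism $\U(\V)\to\U(\V/I)$ has kernel $\U(I)$. It maps $E$ onto $E$ and $\widehat E$ into $\widehat E$.

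\smallskip\noindent{\it Subspaces.} Suppose that $R$ is a directed union of subrings $R_\alpha$. Let $f$ be a second frame and $x\in R$. Choose $R_\alpha$ containing $x$ and all $B(e_i,f_j)$. Let $V_\alpha$ be the $R_\alpha$-span of the $e_i$ and the $f_j$, and let $\Lp_\alpha=\Lp\cap(V_\alpha\times R_\alpha)$. This is a space $\V_\alpha$ over $R_\alpha$ with frames $e$ and $f$. Every element of its elementary subgroup is the restriction of an element of $E$. We say that $\V_\alpha$ is {\it adapted} to $f$ and $x$.

\smallskip\noindent{\it Doubles.} Let $\I=(I,\M)$ be an odd form ideal and $R'=R\times_IR$. Set
\[\Lp'=\{(\xi,\xi')\in\Lp\times\Lp\mid\xi\equiv\xi'\bmod\M\}\]
and let $V'$ be the projection of $\Lp'$ to $V\times V$. By \eqref{eqdist}, $\Lp'$ is stable under the componentwise action of $R'$. Since $\M\subseteq\M_{\max}$, the componentwise form on $V'$ takes values in $R'$, and $\Lp'\subseteq V'\times R'$. We obtain a space $\V'$ over $R'$ with frame $(e_i,e_i)$.

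\begin{lemma}\label{lemdouble}
If all doubles of $R$ have property {\rm(W)}, then $[[\U(\I),E],E]\subseteq\EU(\I)$ in every space over $R$.
\end{lemma}
\begin{proof}
The generators of the elementary subgroup $E'$ of $\U(\V')$ are pairs $(\tau,\tau')$ of generators of $E$ with $\tau\equiv\tau'\bmod\EU(\I)$. Hence $(\tau,1)\in E'$ implies $\tau\in\EU(\I)$. Also $(\tau,\tau)\in E'$ for all $\tau\in E$. For $\sigma\in\U(\I)$ the pair $(\sigma,1)$ preserves $\Lp'$, so it lies in $\U(\V')$. It follows that $(\rho,1)\in\widehat{E'}$ for every $\rho\in[\U(\I),E]$. By (W), $([\rho,\tau],1)\in E'$ for all $\tau\in E$.
\end{proof}

\section{Normality of the elementary subgroup}
\subsection{Ore ideals}
\begin{definition}
A proper invariant ideal $J$ is an {\it Ore ideal} if for all $s\in1+J$ and $r\in R$ there is an $a\in1+J$ with $ra\in sR$. A family of Ore ideals is {\it covering} if every maximal right ideal of $R$ contains a member of the family.
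\end{definition}

Since $1+J$ is closed under multiplication, one $a$ can be chosen for finitely many $r$ at once. The ideal $\Jac(R)$ forms a covering family by itself.

\begin{lemma}\label{lemorenoeth}
If $R$ is Noetherian and $\lambda=\lambda^*$ is a central nonunit, then $\lambda R$ is an Ore ideal.
\end{lemma}
\begin{proof}
Let $s\in1+\lambda R$. Multiplication by $\lambda$ is a surjective endomorphism of the Noetherian module $R/sR$, hence bijective. For $x\in R/sR$ the ascending chain $(x\lambda^{-m})R$ stabilizes. So $x\lambda^{-m-1}=x\lambda^{-m}y$ for some $m$ and some $y\in R$, and therefore $x(1-\lambda y)=0$.
\end{proof}

Let $\mathcal P_d$ be the class of rings with pseudoinvolution all of whose primitive quotient rings are central simple algebras of degree $\leq d$. The class $\mathcal P_0$ is empty.

\begin{lemma}\label{lemorepi}
If $R\in\mathcal P_d$ and $\Jac(R)=0$, then $R$ has a covering family $(J_\alpha)$ such that each $R/J_\alpha$ is semisimple Artinian or lies in $\mathcal P_{d-1}$.
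\end{lemma}
\begin{proof}
We use Razmyslov's central polynomial, see \cite[Section 1.4]{rowen}. It is a multilinear polynomial $g(x_1,\dots,x_{d^2},y_1,\dots,y_t)$ over $\mathbb Z$, alternating in the $x_i$, whose values on any central simple algebra of degree $d$ are central and not all zero. Being alternating, it vanishes on central simple algebras of smaller degree. As $\Jac(R)=0$, the values of $g$ on $R$ are central. The polynomial
\[\sum_{i=0}^{d^2}(-1)^ig(x_0,\dots,\widehat{x_i},\dots,x_{d^2},y_1,\dots,y_t)\,x_i\]
is alternating in $d^2+1$ variables. So it vanishes on all primitive quotient rings of $R$, and hence on $R$.

Let $D$ consist of the values of $g$ on $R$ and their images under $*$. Let $J$ be the ideal generated by $D$; it is invariant. The identity above and its image under $*$ show that for each $c\in D$ there are finitely many $x_l\in R$ such that
\begin{equation}\label{eqdual}
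cr=\sum_l\varphi_l(r)x_l\quad\text{with }\varphi_l(r)\in\Center(R)\cap J\cap RrR,\quad\text{for all }r\in R.
\end{equation}
We also use the following observation. Let $x_0=1,x_1,\dots,x_N$ and $s$ be elements of $R$, and let $c$ and $z_{jl}$ be central elements with $csx_j=cx_j+\sum_lz_{jl}x_l$ for all $j$. Multiplying by the adjugate matrix gives
\begin{equation}\label{eqdet}
\det(c\delta_{jl}+z_{jl})\in sR.
\end{equation}

Suppose that $J\neq R$, and let $s=1+k$ with $k=\sum_tc_tr_t$, $c_t\in D$. Let the list $x_0=1,\dots,x_N$ contain the elements that \eqref{eqdual} provides for all $c_t$. Then $kx_j=\sum_lz_{jl}x_l$ with central $z_{jl}\in J$. By \eqref{eqdet} with $c=1$, the right ideal $sR$ contains a central element of $1+J$. So $J$ is an Ore ideal. Since $g$ vanishes on $R/J$, we have $R/J\in\mathcal P_{d-1}$.

Now let $\mm$ be a maximal ideal not containing $J$, and set $\nn=\mm\cap\mm^*$. Then $R/\nn$ is semisimple Artinian, and $\mm^*$ does not contain $J$ either. Let $s=1+k$ with $k\in\nn$, and let $c\in D$. Applying \eqref{eqdual} to the elements $kx_j$ and using \eqref{eqdet}, we find a central element of $sR$ that is congruent modulo $\nn$ to a power of $c$. Hence the ideal $K\subseteq sR$ generated by the central elements of $sR$ lies neither in $\mm$ nor in $\mm^*$. So there is an $a\in K\cap(1+\nn)$, and $Ra\subseteq sR$. Thus $\nn$ is an Ore ideal.

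A maximal right ideal contains a primitive ideal, and primitive ideals of $R$ are maximal. So the ideals we have found form a covering family.
\end{proof}

\subsection{Large subgroups}
Let $\V$ be a space. A {\it filter} is a nonempty set $\F$ of ideals of $R$ that is closed under products, under $*$, and under passing to larger ideals.

\begin{definition}
A subgroup $A\subseteq\U$ is {\it large} (with respect to $\F$) if for all $\epsilon\in E$ and $i\neq\pm j$ there is a $K\in\F$ such that $T(\epsilon e_i,\epsilon e_jK)\subseteq A$. Let $G_\F$ be the set of all $\sigma\in\U$ such that $\sigma^{-1}A\sigma$ is large whenever $A$ is large.
\end{definition}

The group $E$ is large. The set $G_\F$ contains $E$ and is closed under products.

\begin{lemma}\label{lemplane}
Let $A$ be large and $w\in\epsilon(e_iR+e_jR)$, where $\epsilon\in E$ and $i\neq\pm j$. If $u$ is isotropic and $u\perp w$, then $T(u,wK)\subseteq A$ for some $K\in\F$.
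\end{lemma}
\begin{proof}
After conjugating $A$ we may assume that $w=e_ia+e_jb$. Let $k\neq\pm i,\pm j$. Let $\Lambda$ be the set of all $\xi\in\Lp$, $\xi\perp w$, such that $T_w(\xi\hp K)\subseteq A$ for some $K\in\F$. By (T1), $\Lambda$ is a $\hp$-stable subgroup. If $\epsilon\in E$ fixes $w$, then (T2) gives
\[T(w,\epsilon e_{\pm k}r)=T(\epsilon e_{\pm k},\epsilon e_ia\mu^{-1}r^*)\,T(\epsilon e_{\pm k},\epsilon e_jb\mu^{-1}r^*).\]
As $A$ is large, $(\epsilon e_{\pm k},0)\in\Lambda$. By Lemma \ref{lemgen}(ii), $(u,0)\in\Lambda$. Now apply (T2) again.
\end{proof}

\begin{proposition}\label{proplarge}
Let $J$ be an Ore ideal and suppose that $\F$ contains every ideal $K$ with $K+J=R$. Then $\U(J)\subseteq G_\F$.
\end{proposition}
\begin{proof}
Let $\sigma\in\U(J)$, let $A$ be large and set $f=\sigma e$. We show that $T(f_1,f_2K)\subseteq A$ for some $K\in\F$. This suffices by symmetry, because $\U(J)$ and the set of large subgroups are stable under conjugation by $E$. For isotropic $u$ set $Z(u)=\{T_u(0,y)\mid(0,y)\in\Lp\}$. Every element of $\U$ that fixes $u$ centralizes $Z(u)$.

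\smallskip\noindent{\bf Step 1.} Let $u=f_l$ with $l\in\{1,2\}$, and let $v=f_{\pm3}$. We claim that there are $a\in1+J$ and $K\in\F$ with $T(u,var)\in A\cdot Z(u)$ for all $r\in K$.

Since $u\equiv e_l\bmod N_J$, both $u_l$ and $\beta:=B(u,e_{-l})$ lie in $1+J$. Choose $a_1\in1+J$ and $c\in R$ with $v_la_1=u_lc$. Then $v':=va_1-uc$ is orthogonal to $u$ and to $e_{-l}$. By Lemma \ref{lemgen}(ii),
\[v'=\sum_{m=1}^np_mx_m,\qquad p_m\in\{\epsilon_me_3,\epsilon_me_{-3}\},\qquad\epsilon_m\in E,\quad\epsilon_me_{-l}=e_{-l}.\]
Choose $a_2\in1+J$ and $y_m\in R$ such that $B(u,p_m)x_ma_2=\beta y_m$ for all $m$. Set
\[w_m=p_mx_ma_2-e_{-l}y_m\quad(1\leq m\leq n),\qquad w_0=e_{-l}(y_1+\dots+y_n).\]
Then $w_1,\dots,w_n\perp u$ and $v'a_2=w_0+\dots+w_n$, so $w_0\perp u$ as well. By Lemma \ref{lemplane} there is a $K\in\F$ with $T(u,w_mK)\subseteq A$ for all $m$. With $a=a_1a_2$ we have $va=uca_2+w_0+\dots+w_n$. By (T1) and (T2),
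\[T(u,var)\in T(u,w_0r)\cdots T(u,w_nr)\,Z(u).\]
This proves the claim.

\smallskip\noindent{\bf Step 2.} By Step 1 there are $a,b\in1+J$ and $K\in\F$ such that, for all $r,r'\in K$, the group $A$ contains elements
\[T(f_2,f_{-3}br')z_2\quad\text{and}\quad T(f_1,f_3ar)z_1,\qquad z_l\in Z(f_l).\]
All four factors fix $f_1$ and $f_2$, so $z_1$ and $z_2$ commute with all of them. By (T2) and (T4), the commutator of the two elements is
\[[T(f_{-3}br',f_2\mu^{-1}),T(f_1,f_3ar)]=T(f_1,-f_2\mu^{-1}r'^*cr),\qquad c:=b^*\mu a.\]
The map $x\mapsto T(f_1,f_2x)$ is additive, so $T(f_1,f_2K')\subseteq A$ for $K'=K^*(RcR)K$. Since $c\in\mu+J$, we have $RcR\in\F$. Thus $K'\in\F$.
\end{proof}

\subsection{Criteria for (N) and (W)}
For $\sigma\in\U$ let $\mathfrak a(\sigma)$ be the largest ideal $K$ with ${}^\sigma T(e_1,e_2K)\subseteq E$. It exists by additivity. If $\sigma\in G_\F$, then $\mathfrak a(\sigma)\in\F$. If $\mathfrak a(\sigma)=R$ for all $\sigma\in\widehat E$, then $\widehat E$ normalizes $E$ by Lemma \ref{lembasic}(iv).

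\begin{proposition}\label{propw}
If $(J_\alpha)$ is a covering family and all $R/J_\alpha$ have property {\rm(N)}, then $R$ has property {\rm(W)}.
\end{proposition}
\begin{proof}
Let $\sigma\in\widehat E$ and $J=J_\alpha$. The ideals $K$ with $K+J=R$ form a filter $\F$. Property (N) for $\V/J$ gives $\sigma\in E\cdot\U(J)$. So $\sigma\in G_\F$ by Proposition \ref{proplarge}, and $\mathfrak a(\sigma)+J_\alpha=R$. This holds for all $\alpha$, so $\mathfrak a(\sigma)$ lies in no maximal right ideal.
\end{proof}

\begin{proposition}\label{propnoeth}
Let $R$ be a Noetherian ring whose center has infinite image in $R/\mm$ for every maximal ideal $\mm$. Then $R$ has property {\rm(W)}.
\end{proposition}
\begin{proof}
Extend the pseudoinvolution coefficientwise to the Noetherian ring $R[\lambda]$, so that $\lambda^*=\lambda$. Extend $B$ to $V[\lambda]$, and take the odd form parameter generated by $\Lp\hp R[\lambda]$ and the elements $(0,x+\bar x)$. This gives a space $\V[\lambda]$, and $\U(\V)\subseteq\U(\V[\lambda])$. For every central $c=c^*\in R$, the substitution $\lambda\mapsto c$ induces a homomorphism $\U(\V[\lambda])\to\U(\V)$. It is the identity on $\U(\V)$ and maps the elementary subgroup into $E$.

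Fix a maximal ideal $\mm$. The ideals $\mm[\lambda]$ and $\mm^*[\lambda]$ are prime, so the ideals of $R[\lambda]$ contained in neither of them form a filter $\F$. By Lemma \ref{lemorenoeth}, the ideals $J_0=\lambda R[\lambda]$ and $J_1=(1-\lambda)R[\lambda]$ are Ore ideals. An ideal comaximal with $J_0$ or $J_1$ contains a polynomial that takes the value $1$ at $0$ or at $1$, so it lies in $\F$. By Proposition \ref{proplarge}, for every frame $f$ of $\V$ and every $x\in R$,
\[T(f_1,f_2x)=T(f_1,f_2x\lambda)\,T(f_1,f_2x(1-\lambda))\in\U(J_0)\U(J_1)\subseteq G_\F.\]
So every $\sigma$ in the group $\widehat E$ of $\V$ lies in $G_\F$. Hence there is an ideal $K\not\subseteq\mm[\lambda]$ such that ${}^\sigma T(e_1,e_2K)$ lies in the elementary subgroup of $\U(\V[\lambda])$.

A central element $z$ is a root of $t^2-(z+z^*)t+zz^*$, and the center of $R/\mm$ is a field. Therefore the central elements $c=c^*$ already have infinite image in $R/\mm$. A nonzero polynomial over $R/\mm$ has only finitely many roots in the center. So for some such $c$ the image $K(c)$ of $K$ under $\lambda\mapsto c$ is not contained in $\mm$. Since $K(c)\subseteq\mathfrak a(\sigma)$ and $\mm$ was arbitrary, $\mathfrak a(\sigma)=R$.
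\end{proof}

\begin{proposition}\label{propss}
Semisimple Artinian rings have property {\rm(N)}.
\end{proposition}
\begin{proof}
We use the following standard fact. If $a\in R$ and $L$ is a left ideal, then $R(a+b)=Ra+L$ for some $b\in L$. Indeed, write $Ra+L=Ra\oplus L'$ with $L'\subseteq L$. By cancellation of semisimple modules, the left annihilator of $a$ maps onto $L'$. Extend this map to $R$ by zero on a complement, and let $b$ be the image of $1$.

Let $f$ be a frame. We move $u=f_1$ by elements of $E$. Using the $S_{21}(s)$ and $S_{12}(s)$, we can add a left multiple of either of $B(e_1,u)$, $B(e_2,u)$ to the other. By the fact above we can arrange that $B(e_1,u)=0$. Then $T_{e_1}(v,x)$, where $v\perp e_{\pm1}$, changes $B(e_{-1},u)$ by $-B(v,u)$. These elements $B(v,u)$ form a left ideal $L$, and $RB(e_{-1},u)+L=R$ because $u$ belongs to a frame. So we can make $B(e_{-1},u)$ a unit. By Lemma \ref{lemgen}(i), $f_1=\epsilon e_1c$ for some $\epsilon\in E$ and some unit $c$. Thus $T(f_1,f_2x)\in{}^\epsilon A_1\subseteq E$.
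\end{proof}

\begin{proposition}\label{propwunion}
A directed union of subrings with property {\rm(N)} has property {\rm(W)}.
\end{proposition}
\begin{proof}
Let $\sigma=T(f_1,f_2x)$ and let $\V_\alpha$ be adapted to $f$ and $x$. By (N), $\sigma$ agrees on $V_\alpha$ with some $\epsilon\in E$. Then $\epsilon^{-1}\sigma$ fixes the frame $e$, so it normalizes $E$.
\end{proof}

\section{Extraction of transvections}
In this section $\V$ is a nondegenerate space and $H$ is an E-normal subgroup that contains no nontrivial short root transvection. The level of $H$ is then zero, since $\M_{\max}=0$ for $I=0$. Let $C$ be the centralizer of $E$ in $\U$.

\subsection{Linear relations}
\begin{lemma}\label{lemfix}
Let $\sigma\in H$.
\begin{enumerate}[{\rm(i)}]
\item If $\sigma e_i=e_i$ for some $i$, then $\sigma=1$.
\item If $\sigma e_1\perp e_2,e_3$, then $\sigma\in C$.
\end{enumerate}
Moreover, $C$ is abelian and preserves each $e_iR$.
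\end{lemma}
\begin{proof}
(i) Let $i=1$. We first show that $H\cap A_1=1$. Suppose that $T_{e_1}(v,x)\in H$. If $\tau\in E$ fixes $e_1$, then $[\tau,T_{e_1}(\xi)]=T_{e_1}(\tau\xi\minus\xi)$. Taking commutators with $T(e_2,e_3)$ and then with $T(e_2,e_{-3})$ gives an element $T(e_1,-e_2b)T_{e_1}(0,z)\in H$, where $b=B(e_2,v)$. A further commutator with $T(e_{-2},e_3)$ gives $T(e_1,e_3\mu b)\in H$, so $b=0$. By symmetry $v\in e_1R+V_0$. By (T2), $T_{e_1}(v,x)$ is an extra short root transvection, and so it is trivial.

Now let $\sigma e_1=e_1$. For $\xi\in\Lp$ with $\xi\perp e_1$ we get $T_{e_1}(\sigma\xi\minus\xi)\in H\cap A_1=1$. So $\sigma$ acts trivially on $e_1^\perp/e_1R$, as does $A_1$. By Lemma \ref{lemgen}(i) there is a $\rho\in A_1$ with $\rho e_{-1}=\sigma e_{-1}$. Then $\rho^{-1}\sigma$ fixes $e_1$, $e_{-1}$ and their orthogonal complement. Thus $\sigma=\rho\in H\cap A_1=1$.

(ii) If $\tau\in E$ fixes $e_i$ and $\sigma e_i$, then $[\tau,\sigma^{-1}]\in H$ fixes $e_i$. By (i), $\sigma$ commutes with $\tau$. Further, an element that commutes with $T(e_i,e_j)$, $i\neq\pm j$, preserves the image $e_iR+e_jR$ of $T(e_i,e_j)-1$. We apply these two facts repeatedly.

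By hypothesis $T(e_2,e_3)$ fixes $e_1$ and $\sigma e_1$, so $\sigma e_2\in e_2R+e_3R$. Then $T(e_{\pm1},e_3)$ fix $e_2$ and $\sigma e_2$. So $\sigma$ preserves $e_{1}R+e_3R$ and $e_{-1}R+e_3R$, and hence $e_3R$. Therefore $\sigma$ commutes with all $T(e_i,e_j)$ with $i,j\neq-3$, and it preserves $e_iR$ for all $i\neq-3$. Every generator of $E$ fixes one of these $e_i$. Thus $\sigma\in C$.

Finally, let $\sigma\in C$. As above, $\sigma e_i=e_ic_i$ with units $c_i$. Commuting with $T(e_1,e_2r)$ means that $c_2rc_1^*=r$. As this holds for all $r$, the unit $c_1$ is central. The group $C$ is E-normal and contains no nontrivial short root transvection. So by (i) the homomorphism $\sigma\mapsto c_1$ is injective, and $C$ is abelian.
\end{proof}

\begin{lemma}\label{lemrel}
Let $\sigma\in H$, $u=\sigma e_1$ and $F=e_{-1}R+e_2R+e_3R$. If $w,w'\in F$ are orthogonal to $u$, then
\begin{equation}\label{eqrel}
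w\mu^{-1}B(w',e_1)+w'B(w,e_1)=0.
\end{equation}
\end{lemma}
\begin{proof}
The map $(w,w')\mapsto T(w,w')$ is biadditive on $F$, so $\tau:=T(w,w')\in E$. Since $\tau$ fixes $u$, the element $\rho=[\tau,\sigma^{-1}]\in H$ satisfies $\rho e_1=\tau e_1\in e_1+F$. This vector is orthogonal to $e_2$ and $e_3$. By Lemma \ref{lemfix}, $\rho\in C$ and $\tau e_1\in e_1R$. Hence $\tau e_1=e_1$, which is \eqref{eqrel}.
\end{proof}

\begin{lemma}\label{lemann}
Let $J$ be an Ore ideal, $\sigma\in H$ and $u=\sigma e_1$. If $B(u,e_{-1})\in1+J$, then $B(u,e_2)$ and $B(u,e_3)$ are each annihilated on the right by an element of $1+J$.
\end{lemma}
\begin{proof}
Set $\beta=B(u,e_{-1})$. Choose $a\in1+J$ and $y,y'\in R$ with $B(u,e_2)a=\beta y$ and $B(u,e_3)a=\beta y'$. Apply \eqref{eqrel} to $w=e_2a-e_{-1}y$ and $w'=e_3a-e_{-1}y'$. Its $e_3$-coordinate reads $ay^*\mu=0$. Write $a=b^*$ with $b\in1+J$. Then $yb=0$, so $B(u,e_2)ab=0$. The claim for $B(u,e_3)$ follows by symmetry.
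\end{proof}

\subsection{Criteria for (X)}
\begin{proposition}\label{propx}
The ring $R$ has property {\rm(X)} in each of the following cases.
\begin{enumerate}[{\rm(i)}]
\item $R$ is semiprime and Noetherian.
\item There is a covering family $(J_\alpha)$ such that all $R/J_\alpha$ have property {\rm(X)}.
\item $R$ is a directed union of subrings with property {\rm(X)}.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $\sigma\in H$, $u=\sigma e_1$ and $\beta=B(u,e_{-1})$. By Goldie's theorem $R$ has a semisimple Artinian ring of fractions $Q$. The kernel of a linear map $Q^2\to Q$ contains a copy of $Q$. Clearing denominators, we find a $w'\in e_2R+e_3R$ that is orthogonal to $u$ and has zero right annihilator. As $B(w',e_1)=0$, formula \eqref{eqrel} shows that $B(w,e_1)=0$ for all $w\in F$ orthogonal to $u$.

In other words, $\beta y\in B(u,e_2)R+B(u,e_3)R$ implies $y=0$. In particular $\beta$ has zero right annihilator, so it is invertible in $Q$. For $j=2,3$ we can therefore write $B(u,e_j)a=\beta y$ with $a\in R$ regular and $y\in R$. Then $y=0$ and $B(u,e_j)=0$. By Lemma \ref{lemfix}(ii), $\sigma\in C$.

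(ii) Let $J=J_\alpha$. Suppose that $\sigma\in H$ is congruent to $T(e_{-1},e_{-2}x)$ modulo $\U(J)$. Then $B(\sigma e_1,e_{-1})\equiv1$ and $B(\sigma e_1,e_2)\equiv\mu^{-1}x^*\mu$ modulo $J$. By Lemma \ref{lemann}, $x\in J$. So the image of $H$ in $\U(\V/J)$ contains no nontrivial short root transvection, and (X) gives $[H,E]\subseteq\U(J)$.

Now let $\sigma\in[H,E]$. For $j=2,3$, Lemma \ref{lemann} shows that the right annihilator of $B(\sigma e_1,e_j)$ meets every $1+J_\alpha$. So it lies in no maximal right ideal, and $B(\sigma e_1,e_j)=0$. By Lemma \ref{lemfix}(ii), $[H,E]\subseteq C$. Hence $H\subseteq C$ by the three subgroups lemma.

(iii) Let $\sigma\in H$, $\tau=T(e_i,e_jx)$ and $f=\sigma e$. Let $\V_\alpha$ be adapted to $f$ and $x$. Let $H_\alpha$ be the stabilizer of $V_\alpha$ in $H$. It contains $\rho:=[\sigma,\tau]=T(f_i,f_jx)\tau^{-1}$, and its image in $\U(\V_\alpha/0)$ is E-normal. Note that the radical of $V_\alpha$ is orthogonal to all $e_k$.

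Suppose that $\zeta\in H_\alpha$ has image $T(e_1,e_2y)$. Then $\zeta e_1\perp e_2,e_3$, so $\zeta\in C$ and $\zeta e_{-1}\in e_{-1}R$ by Lemma \ref{lemfix}. This forces $y=0$. By (X) for $R_\alpha$, the image of $\rho$ centralizes the elementary subgroup, so it preserves $e_1R_\alpha$. Hence $\rho e_1\perp e_2,e_3$, and $\rho\in C$.

The elements $\tau\in E$ with $[H,\tau]\subseteq C$ form a normal subgroup of $E$. We have shown that it contains the short root transvections, so it is $E$. Again $H\subseteq C$ follows.
\end{proof}

\section{Sandwich classification of E-normal subgroups}
\subsection{Admissible rings}
\begin{definition}
We call $R$ {\it admissible} if all its doubles have property (W) and all its quotients have property (X).
\end{definition}

We begin with a lemma that holds over any ring.

\begin{lemma}\label{lemdelta}
Let $\V$ be a space, $I$ an invariant ideal and $\kappa\in\U(I)$. For $\xi=(v,x)\in\Lp$, the class $\delta_\kappa(v)$ of $\kappa\xi\minus\xi$ in $\M_{\max}/\M_{\min}$ depends only on $v$. The map $\delta_\kappa$ is additive and satisfies $\delta_\kappa(vr)=\delta_\kappa(v)\hp r$. Moreover, the following hold.
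\begin{enumerate}[{\rm(i)}]
\item $\delta_{\tau^{-1}\kappa\tau}=\delta_\kappa\circ\tau$ for $\tau\in E$.
\item Each $\delta_\kappa(e_i)$ has a representative $\xi_i\in\Lp_0$, and for $i\neq\pm j$,
\[[T(e_i,e_j)^{-1},\kappa]\equiv T_{e_i}(\xi_j)\,T_{e_j}(\xi_i\hp\mu^{-1})\mod\U_{\min}(I).\]
\end{enumerate}
\end{lemma}
\begin{proof}
The first claims hold because $\kappa$ fixes the central elements $(0,z)$, commutes with $\hp$, and $\M_{\max}/\M_{\min}$ is central in $\Lp/\M_{\min}$. Lemma \ref{lembasic}(i) gives (i). It also gives $\delta_{\rho\kappa}=\delta_\rho\+\delta_\kappa$ for $\rho\in E\cap\U(I)$.

If $(v,x)\in\M_{\max}$, then all $(e_kv_k,0)$ lie in $\M_{\min}$. So the $\xi_i$ exist. Let $\tau=T(e_i,e_j)$ and let $\rho$ be the right hand side in (ii). We have $\tau w=w+e_i\mu^{-1}B(e_j,w)+e_jB(e_i,w)$. Therefore Lemma \ref{lembasic}(ii) gives
\[\delta_{\tau^{-1}\kappa\tau}=\delta_\kappa\circ\tau=\delta_\rho\+\delta_\kappa=\delta_{\rho\kappa}.\]
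So $\tau^{-1}\kappa\tau$ and $\rho\kappa$ act in the same way on $\Lp/\M_{\min}$, which is the assertion.
\end{proof}

\begin{proposition}\label{propmain}
Let $R$ be admissible, $\V$ a space over $R$ and $H$ an E-normal subgroup of level $\I=(I,\M)$. Then $[H,E]\subseteq\U(\I)$.
\end{proposition}
\begin{proof}
If $I=R$, then $\U(\I)=\U$. So let $I\neq R$.

\smallskip\noindent{\bf Step 1.} We show that $H^+:=H\cdot\U_{\min}(I)$ has level $\I$ as well. Let $\I^+$ be its level and $\zeta\in\EU(\I^+)$. Then $\zeta\kappa\in H$ for some $\kappa\in\U_{\min}(I)$. Applying \eqref{eqgroup} twice, we get
\[[[\tau,\zeta^{-1}],\tau']\cdot[\tau',[\tau,\kappa]]\in H\qquad\text{for all }\tau,\tau'\in E.\]
By Lemma \ref{lemdouble} the second factor lies in $\EU(I,\M_{\min})\subseteq H$. So $H$ contains the group $[[\EU(\I^+),E],E]=\EU(\I^+)$, and $\I^+=\I$. From now on we assume that $H\supseteq\U_{\min}(I)$.

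\smallskip\noindent{\bf Step 2.} We show that $[H,E]\subseteq\U(I)$. Suppose that $T(e_1,e_2x)\kappa\in H$ with $\kappa\in\U(I)$. Apply \eqref{eqgroup} with $a=T(e_{-2},e_3)^{-1}$, $b=T(e_1,e_2x)$ and $c=\kappa$. By (T4) and Lemma \ref{lemdelta}(ii),
\[T(e_1,e_3\mu x)\,T_{e_{-2}}(\xi)\,T_{e_3}(\eta)\in H\qquad\text{for some }\xi,\eta\in\Lp_0.\]
The element $S_{1,-2}(1)$ commutes with the last two factors. Its commutator with the product is therefore $T(e_{-2},e_3\mu x)$. Hence $x\in I$. So the image of $H$ in $\U(\V/I)$ contains no nontrivial short root transvection, and the claim follows from (X) for $R/I$.

\smallskip\noindent{\bf Step 3.} We show that $H\cap\U(I)\subseteq\U(\I)$. Let $\kappa\in H\cap\U(I)$. By Lemma \ref{lemdelta}(ii), $H$ contains $T_{e_1}(\xi_2)T_{e_2}(\xi_1\hp\mu^{-1})$. By \eqref{eqextra}, the commutator of $S_{13}(1)$ with this element is $T_{e_3}(\xi_2)T(e_3,e_1y)$ for some $y\in I$. Hence $\xi_2\in\M$.

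By symmetry and Lemma \ref{lemdelta}(i), $\delta_\kappa(\epsilon e_i)\in\M/\M_{\min}$ for all $\epsilon\in E$ and $i\in\Theta$. The vectors $\epsilon e_i$ span $V$, by Lemma \ref{lemgen}(ii) with $w=0$. Thus $\kappa\in\U(\I)$.
\end{proof}

\begin{proposition}\label{propn}
Admissible rings have property {\rm(N)}.
\end{proposition}
\begin{proof}
Let $f$ be a second frame and $E'=E(f)$. By (W), the groups $E$ and $E'$ normalize each other. So $H=E\cap E'$ is E-normal and contains $[E',E]$. Let $(I,\M)$ be its level and suppose that $I\neq R$. By Proposition \ref{propmain}, $[[E',E],E]\subseteq\U(I)$. By the three subgroups lemma, the image of $E'$ in $\U(\V/I)$ centralizes the elementary subgroup. So this image is abelian by Lemma \ref{lemfix}. But it is perfect and nontrivial, a contradiction. Hence $I=R$ and $E\subseteq E'$. Exchanging $e$ and $f$ gives $E=E'$.
\end{proof}

We now drop the assumption that $\V$ is even.

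\begin{theorem}\label{thmadm}
Let $R$ be admissible and $\V$ an odd quadratic space of Witt index $\geq3$ over $R$.
\begin{enumerate}[{\rm(i)}]
\item $E$ does not depend on the frame and is normal in $\U$.
\item $[\CU(\I),E]=[\EU(\I),E]=\EU(\I)$ for every odd form ideal $\I$.
\item A subgroup $H\subseteq\U$ is E-normal iff $\EU(\I)\subseteq H\subseteq\CU(\I)$ for some odd form ideal $\I$. In that case $\I$ is the level of $H$.
\end{enumerate}
\end{theorem}
\begin{proof}
The even space $\V^{ev}=(V^{ev},B,\Lp)$ has the same frames and odd form ideals as $\V$. Let $\pi:\U(\V)\to\U(\V^{ev})$ be the restriction map and $Z$ its kernel. By (T1), $Z$ centralizes all ESD transvections. The map $\pi$ sends $E(f)$ and $\EU(\I)$ onto the corresponding groups for $\V^{ev}$, and $\U(\I)$ is the preimage of the corresponding group.

(i) Let $E'=E(f)$. By Proposition \ref{propn}, $E'Z=EZ$. Both $E$ and $E'$ are perfect, so
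\[E'=[E',E'Z]=[E',EZ]=[E',E]=[E'Z,E]=[EZ,E]=E.\]
Normality follows since ${}^\sigma E=E(\sigma e)$.

(ii) For any subgroup $X\subseteq\U$ we have
\begin{equation}\label{eqperf}
[[X,E],E]\subseteq\EU(\I)~\Rightarrow~[X,E]\subseteq\EU(\I).
\end{equation}
Indeed, for $\sigma\in X$ the map $\tau\mapsto[\sigma,\tau]$ induces, by (i), a homomorphism from the perfect group $E$ to the center of $E/\EU(\I)$. Such a homomorphism is trivial.

By Lemma \ref{lemdouble}, $[[\U(\I),E],E]\subseteq\EU(\I)Z$. So $[[[\U(\I),E],E],E]\subseteq\EU(\I)$, and two applications of \eqref{eqperf} give $[\U(\I),E]\subseteq\EU(\I)$. One more application shows that
\begin{equation}\label{eqperf2}
[X,E]\subseteq\U(\I)~\Rightarrow~[X,E]\subseteq\EU(\I).
\end{equation}
Together with Lemma \ref{lembasic}(iii) and (iv), this proves (ii).

(iii) Let $H$ be E-normal of level $\I=(I,\M)$, so that $\EU(\I)\subseteq H$. Since $[HZ,E]\subseteq H$, Lemma \ref{lembasic}(iv) shows that $HZ$ has level $\I$. Hence so does $\pi(H)$. Proposition \ref{propmain} gives $[H,E]\subseteq\U(\I)$, and then $[H,E]\subseteq\EU(\I)$ by \eqref{eqperf2}.

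So each $\sigma\in H$ normalizes $\EU(\I)$. Therefore $\EU(\I)\subseteq{}^\sigma\U(\I)=\U(I,\sigma\M)$, and $\M\subseteq\sigma\M$ by Lemma \ref{lembasic}(iii). The same holds for $\sigma^{-1}$. So $\sigma\M=\M$ and $\sigma$ normalizes $\U(\I)$. Thus $H\subseteq\CU(\I)$.

Conversely, suppose that $\EU(\I)\subseteq H\subseteq\CU(\I)$. By (ii), $[H,E]=\EU(\I)\subseteq H$, so $H$ is E-normal. Let $\I'\supseteq\I$ be its level. Then $\EU(\I')=[\EU(\I'),E]\subseteq\U(\I)$, and hence $\I'=\I$.
\end{proof}

\subsection{The main result}
\begin{SCT}\label{thmsct}
Let $R$ be a ring with pseudoinvolution. Suppose that $R/\Jac(R)$ is a directed union of subrings, each of which is
\begin{enumerate}[{\rm(a)}]
\item a PI ring, or
\item a semisimple Artinian ring, or
\item a Noetherian ring whose center has infinite image in every simple quotient ring.
\end{enumerate}
Let $\V$ be an odd quadratic space of Witt index $\geq3$ over $R$. Then a subgroup $H$ of $\U(\V)$ is E-normal iff
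\[\EU(\I)\subseteq H\subseteq\CU(\I)\]
for some odd form ideal $\I$, which is then the level of $H$. Moreover, $E$ does not depend on the frame, it is normal in $\U(\V)$, and $[\CU(\I),E]=\EU(\I)$ for every $\I$.
\end{SCT}
\begin{proof}
By Theorem \ref{thmadm} it suffices to show that $R$ is admissible. Call a class of rings {\it good} if it is closed under quotients and doubles and all its members have properties (W) and (X). The members of a good class are admissible, so they have property (N) by Proposition \ref{propn}.

The kernels of the two projections $R\times_IR\to R$ have product zero. So every prime ideal of a double contains one of them.

\smallskip\noindent{\bf Step 1.} The rings of type (b) form a good class, by Propositions \ref{propss} and \ref{propx}(i).

The rings of type (c) are closed under quotients. They are closed under doubles by the remark above, and because $R\times_IR$ is a finitely generated module over the diagonal copy of $R$. They have property (W) by Proposition \ref{propnoeth}. They have property (X) by Proposition \ref{propx}(i) and (ii), applied with the covering family $\{\Jac(R)\}$. So they form a good class.

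\smallskip\noindent{\bf Step 2.} We show by induction on $d$ that $\mathcal P_d$ is good. The case $d=0$ is trivial. The class $\mathcal P_d$ is closed under quotients and, by the remark above, under doubles. Suppose that $\mathcal P_{d-1}$ is good.

By Lemma \ref{lemorepi} and Propositions \ref{propw} and \ref{propx}(ii), the members of $\mathcal P_d$ with zero radical have properties (W) and (X). By Proposition \ref{propx}(ii) for $\{\Jac(R)\}$, all members of $\mathcal P_d$ have property (X). A double of a ring with zero radical is a subdirect product of two copies of it, so it has zero radical. Hence the members of $\mathcal P_d$ with zero radical are admissible, and they have property (N). By Proposition \ref{propw} for $\{\Jac(R)\}$, all members of $\mathcal P_d$ have property (W).

Every PI ring lies in some $\mathcal P_d$. So the rings of types (a), (b) and (c) lie in one good class $\mathcal C_1$.

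\smallskip\noindent{\bf Step 3.} Let $\mathcal C_2$ be the class of directed unions of subrings belonging to $\mathcal C_1$. Quotients and doubles commute with directed unions. So $\mathcal C_2$ is good by Propositions \ref{propwunion} and \ref{propx}(iii).

Let $\mathcal C_3$ be the class of rings $R$ with $R/\Jac(R)\in\mathcal C_2$. It is closed under quotients. If $R'$ is a double of $R$, then $R'\cap(\Jac(R)\times\Jac(R))$ lies in $\Jac(R')$, and the quotient of $R'$ by this ideal is a double of $R/\Jac(R)$. So $\mathcal C_3$ is closed under doubles. By Propositions \ref{propw} and \ref{propx}(ii) for $\{\Jac(R)\}$, the class $\mathcal C_3$ is good.
\end{proof}

\subsection{The hypotheses}
\begin{example}\label{exring}
The theorem fails for arbitrary rings. By Gerasimov's theorem \cite{gerasimov} there is a ring $A$ such that $\GL_6(A)=\GE_6(A)*P$ is a free product with $P\neq1$. Here $\GE_6(A)$ is the group generated by the elementary and the invertible diagonal matrices.

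Let $R=A\times A^{op}$ with $\overline{(a,b)}=(b,a)$, and let $\V$ be the sum of three hyperbolic planes. Restriction to $V\cdot(1,0)$ identifies $\U$ with $\GL_6(A)$ and $E$ with $\E_6(A)$. The kernel $H$ of the retraction $\GL_6(A)\to\GE_6(A)$ that kills $P$ is normal and meets $E$ trivially. So $\EU(\I)\subseteq H$ forces $\I=0$. But $\CU(0)$ is the centralizer of $E$, which does not contain $P\subseteq H$. Thus \eqref{eqsct} fails.
\end{example}

\begin{example}\label{exindex}
The theorem fails in Witt index $2$, where the elementary subgroups are defined by two hyperbolic pairs. Let $V=\mathbb F_2^4$ with a nondegenerate alternating form and $\Lp=\h$. Then $\U=E=\operatorname{Sp}_4(\mathbb F_2)$ is the symmetric group on six letters. The only odd form ideals are $0$ and $(\mathbb F_2,\Lp)$, and $\CU(0)=1$. So the alternating subgroup lies in no sandwich.
\end{example}

\begin{remark}
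It remains open whether the theorem holds for all Noetherian rings. The condition on the center was used only in the last paragraph of the proof of Proposition \ref{propnoeth}. Every Noetherian ring has property (X) by Proposition \ref{propx}. So the theorem would follow for all Noetherian rings if they all had property (W).
\end{remark}

\begin{thebibliography}{99}
\bibitem{bak69} A. Bak, \emph{The stable structure of quadratic modules}, Thesis, Columbia University, 1969.
\bibitem{bak91} A. Bak, \emph{Nonabelian K-theory: the nilpotent class of $K_1$ and general stability}, K-Theory \textbf{4} (1991), 363--397.
\bibitem{bakpreusser} A. Bak and R. Preusser, \emph{The E-normal structure of odd dimensional unitary groups}, J. Pure Appl. Algebra \textbf{222} (2018), 2823--2880.
\bibitem{bass} H. Bass, \emph{K-theory and stable algebra}, Publ. Math. IH\'ES \textbf{22} (1964), 5--60.
\bibitem{danilevich} L. Danilevich, \emph{Normal structure of isotropic odd orthogonal groups}, arXiv:2601.00763.
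\bibitem{gerasimov} V. N. Gerasimov, \emph{The group of units of a free product of rings}, Mat. Sb. \textbf{134} (1987), 42--65; English transl., Math. USSR-Sb. \textbf{62} (1989), 41--63.
\bibitem{gol73} I. Z. Golubchik, \emph{The full linear group over an associative ring}, Uspekhi Mat. Nauk \textbf{28} (1973), no. 3, 179--180.
\bibitem{gol95} I. Z. Golubchik, \emph{On the general linear group over weak Noetherian associative algebras}, Fundam. Prikl. Mat. \textbf{1} (1995), no. 3, 661--668.
\bibitem{gol97} I. Z. Golubchik, \emph{Lie type groups over PI-rings}, Fundam. Prikl. Mat. \textbf{3} (1997), no. 2, 399--424.
\bibitem{golmik} I. Z. Golubchik and A. V. Mikhalev, \emph{Elementary subgroup of a unitary group over a PI-ring}, Vestnik Moskov. Univ. Ser. 1 Mat. Mekh. (1985), no. 1, 30--36.
\bibitem{mcr} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}, revised edition, American Mathematical Society, 2001.
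\bibitem{petechuk} V. M. Petechuk, \emph{Stability of rings}, arXiv:1003.2301.
\bibitem{petrov} V. A. Petrov, \emph{Odd unitary groups}, J. Math. Sci. \textbf{130} (2005), 4752--4766.
\bibitem{preusser17} R. Preusser, \emph{Structure of hyperbolic unitary groups II: Classification of E-normal subgroups}, Algebra Colloq. \textbf{24} (2017), 195--232.
\bibitem{preusser} R. Preusser, \emph{The E-normal structure of Petrov's odd unitary groups over commutative rings}, arXiv:1809.08543.
\bibitem{rowen} L. H. Rowen, \emph{Polynomial identities in ring theory}, Academic Press, 1980.
\bibitem{stein} M. R. Stein, \emph{Relativizing functors on rings and algebraic K-theory}, J. Algebra \textbf{19} (1971), 140--152.
\bibitem{suslin} A. A. Suslin, \emph{On the structure of the special linear group over polynomial rings}, Math. USSR-Izv. \textbf{11} (1977), 221--238.
\bibitem{vaserstein} L. N. Vaserstein, \emph{On the normal subgroups of $\GL_n$ over a ring}, Lecture Notes in Math. \textbf{854} (1981), 456--465.
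\bibitem{voronetsky} E. Voronetsky, \emph{Groups normalized by the odd unitary group}, arXiv:1902.08644.
\bibitem{wilson} J. S. Wilson, \emph{The normal and subnormal structure of general linear groups}, Proc. Cambridge Philos. Soc. \textbf{71} (1972), 163--177.
\bibitem{yuliliu} W. Yu, Y. Li and H. Liu, \emph{A classification of subgroups of odd unitary groups}, Comm. Algebra \textbf{46} (2018), 3795--3805.
\end{thebibliography}

\end{document}
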